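# A short proof of uniqueness in $k$-neighbor graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupier, Henry, Jahnel and Köppl recently proved that the undirected $2dp$-neighbor graph on $\mathbb Z^d$ has at most one infinite cluster, and that the same holds for forward and strong clusters of the planar directed graph when $p\ge1/2$. We give a short proof of the whole theorem. The only percolation result it quotes is Harris's 1960 theorem on independent bond percolation. The argument also gives uniqueness in the bidirectional graph, which was left open. Finally, we prove their full-coverage and local-uniqueness theorem directly, and extend local uniqueness to the threshold $p=(d+1)/(2d)$.

## 1. Introduction

Fix $d\ge2$ and $p\in[0,1]$. Every vertex of $\mathbb Z^d$ independently selects $\lfloor 2dp\rfloor$ of its $2d$ neighbors uniformly at random. With probability $2dp-\lfloor 2dp\rfloor$ it selects one more, uniformly among the rest. We draw an *arrow* $x\to y$ if $x$ selects $y$. Each arrow is present with probability $p$, and any $\lceil 2dp\rceil$ prescribed arrows out of one vertex are simultaneously present with positive probability.

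The *undirected graph* $U$ consists of the lattice edges that carry at least one arrow. The *bidirectional graph* $B$ consists of those that carry both. Let $N^{\rm U}$ and $N^{\rm B}$ be their numbers of infinite clusters.

The *forward cluster* $C(x)$ is the set of vertices reachable from $x$ along arrows. Let $N^{\rm D}$ be the number of infinite forward clusters, where two are identified if their symmetric difference is finite. The *strong clusters* are the classes of mutually reachable vertices, and $N^{\rm S}$ is the number of infinite ones. For $*\in\{\mathrm D,\mathrm S\}$, let $p_c^*$ be the infimum of the $p$ at which the corresponding cluster of the origin is infinite with positive probability. Write $\Lambda_m=\{-m,\dots,m\}^d$.

We reprove the following result [4, Theorem 2.1].

**Theorem 1 (Coupier, Henry, Jahnel, Köppl).**

(i) *For all $d\ge2$ and $p\in[0,1]$, almost surely $N^{\rm U}\le1$.*

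(ii) *For $d=2$, $*\in\{\mathrm D,\mathrm S\}$ and $p\in[0,p_c^*)\cup[1/2,1]$, almost surely $N^*\le1$.*

### Previous work

The model was introduced in [8] for integer $2dp$ and in [5] in general. Since it lacks finite energy, the uniqueness theorem of Burton and Keane [3] does not apply to it. To my knowledge, the only previous proof of Theorem 1 is the one in [4].

For part (i), that proof adapts the Burton–Keane argument in three steps.

- It counts trifurcation boxes by building a spanning forest, contracting the boxes, pruning to a minimal subtree and summing degrees [4, Lemma 3.3].
- It rewires a box by a configuration-dependent surgery, with sets of retained arrows, a specially chosen root and a measurable selection [4, Lemma 3.4].
- It excludes $N^{\rm U}\ge3$ and $N^{\rm U}=2$ by separate arguments [4, Proposition 3.5].

For part (ii), it imports from [5] the fact that long rectangles have directed crossings with probability tending to one at $p=1/2$. This rests on the main work of [5]: a dual exploration algorithm, a comparison with bond percolation with forbidden patterns, and enhancement arguments.

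### What is new

Our proof of (i) keeps the volume-versus-boundary principle of [3] and replaces each of the three steps.

- The count is a direct injection of boxes into boundary vertices.
- The surgery becomes the intersection of two fixed independent events. Disjoint rays leave a box at distinct vertices, so no vertex ever needs more than two arrows.
- Two applications of one lemma exclude all values $N^{\rm U}\ge2$ together.

Our proof of (ii) does not use [5] at all. Uniqueness needs only a directed circuit around each box, which is much less than crossings with high probability. Critical bond percolation already has such circuits, and an elementary comparison transfers them to our model.

Besides Harris's theorem, we use only the ergodicity of i.i.d. fields, König's lemma and the Jordan curve theorem for lattice circuits. The proof of Theorem 1 occupies Sections 2 and 3. Section 4, which is not needed for it, proves two further results.

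**Theorem 2.** *For all $d\ge2$ and $p\in[0,1]$, almost surely $N^{\rm B}\le1$.*

**Theorem 3.** *Let $p\ge(d+1)/(2d)$ and $n\ge1$. With probability at least $1-(2n+1)^{2d}(7/8)^{n-1}$, any two vertices of $\Lambda_n$ are joined by a path of $U$ inside $\Lambda_{2n}$. In particular, $U$ is almost surely connected.*

Theorem 2 answers a question in [4, Section 2.3]. Theorem 3 contains [4, Theorem 2.3], where the exponential bound is proved only for $p>(d+1)/(2d)$. We do not revisit the results of [4] on the regularity of the percolation function.

## 2. The undirected graph

Let $G$ be a spanning subgraph of $\mathbb Z^d$ and $Q$ a finite set of vertices. Write $G-Q$ for $G$ with the vertices of $Q$ deleted. A *branch* of $Q$ is an infinite component of $G-Q$ that is joined to $Q$ by an edge of $G$. Call $Q$ a *$j$-hub* if it induces a connected subgraph of $G$ and has at least $j$ branches.

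The first lemma is the Burton–Keane bound. The labeling in its proof is modeled on the familiar "elder rule", which matches the branch points of a tree with leaves.

**Lemma 4.** *If $G$ is random with a translation-invariant law, then for every $m$ the cube $\Lambda_m$ is almost surely not a $3$-hub.*

*Proof.* Tile a cube $W$ by $L^d$ disjoint translates of $\Lambda_m$. Fix a total order on the set $\partial W$ of vertices outside $W$ that have a lattice neighbor in $W$. Every branch of a tile meets $\partial W$. Call its least vertex in $\partial W$ its *label*. For each tile $Q$ that is a $3$-hub, let $f(Q)$ be the largest label of a branch of $Q$.

We claim that $f$ is injective. Suppose that $f(Q)=f(Q')=b$ with $Q\ne Q'$. Follow a path of $G$ from $b$ until it first meets $Q\cup Q'$. By symmetry, assume that this happens in $Q'$. Since $Q'$ is connected, the branch $R$ of $Q$ with label $b$ contains $Q'$. Hence $R$ contains every branch of $Q'$ that avoids $Q$. Now $Q$ is connected, so it meets at most one branch of $Q'$, whereas $Q'$ has at least two branches with labels below $b$. Thus $R$ contains a vertex of $\partial W$ below $b$, a contradiction.

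So at most $|\partial W|$ tiles are $3$-hubs. Taking expectations gives
$$L^d\,\mathbb P(\Lambda_m\text{ is a $3$-hub})\le|\partial W|=2d\,\big((2m+1)L\big)^{d-1}.$$
Let $L\to\infty$. ∎

The second lemma produces hubs. Merging clusters inside a box goes back to Newman and Schulman [11]. Exit vertices are fixed in a similar way in [1], for a different degree-constrained model.

**Lemma 5.** *Let $p>1/(2d)$, let $j\ge1$, and let $K$ be a fixed finite set. Suppose that with positive probability $U-K$ has at least $j$ infinite components. Then some $\Lambda_m$ is a $j$-hub of $U$ with positive probability.*

*Proof.* On the given event, choose a ray (an infinite self-avoiding path) in each of $j$ infinite components of $U-K$. Choose a cube $Q=\Lambda_m$ containing $K$ and the starting points of the rays. Let $v_i$ be the last vertex of the $i$-th ray in $Q$, and let $w_i$ be the next vertex. The $v_i$ are distinct because the rays are disjoint. The $w_i$ lie in distinct infinite components of $U-Q$ because $K\subset Q$.

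These data take only countably many values. We may therefore fix a deterministic cube $Q=\Lambda_m$, distinct vertices $v_1,\dots,v_j\in Q$, and a lattice neighbor $w_i\notin Q$ of each $v_i$, such that
$$E=\{w_1,\dots,w_j\text{ lie in distinct infinite components of }U-Q\}$$
has positive probability.

Fix a lattice path in $Q$ that visits each of its vertices exactly once, for instance the usual back-and-forth snake. Let $F$ be the event that every vertex of this path except the last selects its successor, and that every $v_i$ selects $w_i$. This asks for at most two arrows out of each vertex, so $\mathbb P(F)>0$.

The event $E$ depends only on the selections of vertices outside $Q$, and $F$ only on those of vertices in $Q$. Hence $\mathbb P(E\cap F)>0$. On $E\cap F$, the cube $Q$ is a $j$-hub. ∎

**Proof of Theorem 1(i).** Let $p>1/(2d)$ and suppose that $\mathbb P(N^{\rm U}\ge2)>0$. By ergodicity this probability is one. By Lemma 5 with $K=\varnothing$ and $j=2$, some cube $Q$ is a $2$-hub with positive probability. On that event, $Q$ and its branches lie in a single cluster. Almost surely there is another infinite cluster, and it is a third infinite component of $U-Q$. Lemma 5 with $K=Q$ and $j=3$ now contradicts Lemma 4.

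For $p\le1/(2d)$ there is no infinite cluster. This is known [8], and here is a proof. Given a self-avoiding path of length $n$ in $U$, choose one of the arrows present on each of its edges. No vertex sends two arrows, so the chosen arrows form one of the $n+1$ patterns $\to\cdots\to\leftarrow\cdots\leftarrow$. Each pattern has probability $p^n$. The expected number of such paths from the origin is therefore at most $2d(2d-1)^{n-1}(n+1)(2d)^{-n}$, which tends to $0$. ∎

## 3. The planar directed graph

Let $d=2$. A *circuit* is a self-avoiding lattice cycle. It *surrounds* a set if that set lies in its interior. We use the following classical result.

**Harris's theorem [7].** *In independent bond percolation on $\mathbb Z^2$ with parameter $1/2$, almost surely every $\Lambda_m$ is surrounded by an open circuit.*

This is the dual form of the absence of an infinite cluster at parameter $1/2$. Zhang's short proof of the latter is in [6, Lemma 11.12].

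The next comparison is due to McDiarmid [10] and Kuulasmaa [9]. Bäumler et al. [2] applied the same principle to one-arm probabilities in the present model, and noted that it extends to other connectivity events. We apply it to circuits.

**Lemma 6.** *Let a finite set be partitioned into blocks, and let $\mathcal F$ be a family of subsets, each having at most one element in every block. Let $X$ and $Y$ be random subsets, each with independent restrictions to the blocks. Suppose that*
$$\mathbb P(X\cap T=\varnothing)\le\mathbb P(Y\cap T=\varnothing)$$
*for every subset $T$ of a block. Then $X$ is at least as likely as $Y$ to contain a member of $\mathcal F$.*

*Proof.* Take $X$ and $Y$ independent, and replace $Y$ by $X$ one block at a time. At each step, condition on the other blocks. If they already supply a member of $\mathcal F$, the replacement changes nothing. Otherwise, let $T$ be the set of elements of the current block that would complete a member of $\mathcal F$. The event then occurs exactly when the random set meets $T$, so the replacement cannot lower its probability. ∎

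**Proof of Theorem 1(ii).** For $p<p_c^*$ we have $N^*=0$ almost surely, by the definition of $p_c^*$. Let $p\ge1/2$.

Fix $m<n$, and take as ground set all possible arrows with both ends in $\Lambda_n$. Let $\mathcal F$ be the family of counterclockwise circuits in $\Lambda_n$ that surround $\Lambda_m$. Each of them uses at most one arrow out of any vertex, and at most one arrow on any edge. Consider three random sets of arrows:

- $X$ consists of the arrows of our model.
- $Y$ contains each arrow independently with probability $1/2$.
- $Z$ contains both arrows on each open edge of bond percolation with parameter $1/2$.

First group the arrows into blocks by their tails. Since $p\ge1/2$, the selection of each vertex includes a uniformly random pair of its four neighbors. So for a subset $T$ of a block with $|T|=1,2,3,4$, the probability $\mathbb P(X\cap T=\varnothing)$ is at most $\frac12,\frac16,0,0$ respectively. In each case this is at most $2^{-|T|}=\mathbb P(Y\cap T=\varnothing)$.

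Next group the arrows into blocks by their underlying edges. For a nonempty subset $T$ of a block, $\mathbb P(Y\cap T=\varnothing)\le\frac12=\mathbb P(Z\cap T=\varnothing)$.

Two applications of Lemma 6 give
$$\mathbb P(X\text{ contains a member of }\mathcal F)\ \ge\ \mathbb P(Z\text{ contains a member of }\mathcal F).$$
By Harris's theorem, the right side tends to one as $n\to\infty$. Hence, almost surely, every finite set is surrounded by a directed circuit of our model.

We conclude as in [4]. Given $x$ and $y$, take a directed circuit $\gamma$ surrounding both. If $C(x)$ and $C(y)$ are infinite, then each meets $\gamma$ and hence contains $\gamma$. A directed path from $x$ to a vertex not in the interior of $\gamma$ must meet $\gamma$, so its endpoint lies in $C(y)$. The same holds with $x$ and $y$ exchanged. Thus $C(x)\triangle C(y)$ lies inside $\gamma$ and is finite, which proves $N^{\rm D}\le1$.

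If the strong clusters of $x$ and $y$ are infinite, then each, being connected, meets $\gamma$ and hence contains $\gamma$. So they coincide, which proves $N^{\rm S}\le1$. ∎

## 4. Two further results

**Proof of Theorem 2.** Let $p>1/d$, so that $\lceil2dp\rceil\ge3$. Repeat the proof of Lemma 5 for $B$, with two additions.

- In $E$, also require that each $w_i$ selects $v_i$. This holds for the chosen rays, because $v_iw_i$ is an edge of $B$. It depends only on the selections of vertices outside $Q$.
- In $F$, also require that every vertex of the snake except the first selects its predecessor. Then $F$ asks for at most three arrows out of each vertex, so $\mathbb P(F)>0$.

On $E\cap F$, the snake and the edges $v_iw_i$ belong to $B$. So Lemma 5 holds for $B$, and the first paragraph of the proof of Theorem 1(i) gives $N^{\rm B}\le1$.

For $p\le1/d$ there is no infinite cluster, as in [8]. Each vertex selects at most two neighbors. Each interior vertex of a self-avoiding path in $B$ must select its two neighbors on the path, which has probability at most $1/\binom{2d}{2}$. The expected number of such paths of length $n$ from the origin is therefore at most
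$$2d(2d-1)^{n-1}\binom{2d}{2}^{-(n-1)}=2d^{\,2-n},$$
which tends to $0$. ∎

For Theorem 3 we count components layer by layer, as in [4, Proposition 3.7], where the idea is credited to Contreras and Hirschi. We use $\ell^1$-spheres as layers instead of boundaries of cubes. This removes the need for an independent sprinkling, and so covers the threshold value of $p$.

**Proof of Theorem 3.** Let $S_m=\{x:\|x\|_1=m\}$. We need two facts.

(a) Every vertex of $S_m$ selects a vertex of $S_{m+1}$. Indeed, it selects at least $d+1$ neighbors, and at most $d$ of its neighbors are not in $S_{m+1}$.

(b) Any two vertices of $S_{m+1}$ are joined by a lattice path alternating between $S_{m+1}$ and $S_m$. Within a closed orthant, transfer one unit at a time between the absolute values of the coordinates. Two orthants that differ in one sign share a vertex of $S_{m+1}$, since $d\ge2$.

For $1\le m\le n$, let $H_m\subset U$ be the graph on $S_m\cup\dots\cup S_n$ whose edges are given by the arrows from $S_l$ to $S_{l+1}$, for $m\le l<n$. Let $\kappa_m$ be the number of components of $H_m$ that meet $S_m$. Then $\kappa_n=|S_n|\le(2n+1)^d$.

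Let $m<n$ and condition on $H_{m+1}$, which is independent of the selections made in $S_m$. Call the $\kappa_{m+1}$ components of $H_{m+1}$ that meet $S_{m+1}$ *old*. Let $M$ be the number of old components that are joined in $H_m$ to another old component. By (a), every component of $H_m$ that meets $S_m$ contains an old one. Hence $\kappa_m\le\kappa_{m+1}-M/2$.

Suppose that $\kappa_{m+1}\ge2$. By (b), for each old component some vertex of $S_m$ has one lattice neighbor in it and one in another old component. That vertex selects both with probability at least
$$\frac{(d+1)d}{2d(2d-1)}>\frac14 .$$
So $\mathbb E[M\mid H_{m+1}]\ge\kappa_{m+1}/4$, and therefore
$$\mathbb E[\kappa_m-1\mid H_{m+1}]\le\tfrac78(\kappa_{m+1}-1).$$
This also holds when $\kappa_{m+1}=1$, since then $\kappa_m=1$. Iterating,
$$\mathbb P(\kappa_1>1)\le\mathbb E[\kappa_1-1]\le(2n+1)^d(7/8)^{n-1}.$$

If $\kappa_1=1$, then the origin, which selects some vertex of $S_1$, is joined to all its lattice neighbors by paths of $U$ inside $\Lambda_n$. Translating this event to each $x\in\Lambda_n$ and taking a union bound gives the stated estimate, because $x+\Lambda_n\subset\Lambda_{2n}$. Letting $n\to\infty$ shows that $U$ is almost surely connected. ∎
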